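\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\e{{\bf e}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\sa{{\sf a}}
\def\sfb{{\sf b}}
\def\sfc{{\sf c}}
\def\sS{{\cal S}}

\begin{document}

\title{\Large\bf A Geometric Characterization of the Open Sets with\\
Half-space Heat Kernel Estimates for $\Delta+a^\alpha\Delta^{\alpha/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge2$ and $\alpha\in(0,2)$. We determine all open sets $D\subset\R^d$ in which the Dirichlet heat kernels of $\{\Delta+a^\alpha\Delta^{\alpha/2};\ a>0\}$ satisfy, uniformly in $a$, the same two-sided estimates as in a half-space. No regularity of $D$ is assumed. The estimates hold if and only if they hold for both $\Delta$ and $\Delta^{\alpha/2}$, and if and only if $D$ is a uniform domain for which a square function of Jones type and a signed volume excess are bounded on $\partial D$. The answer does not depend on $\alpha$, and it differs from the answer for $\Delta$ alone. We also characterize the uniform domains in which all complete subordinate Brownian motions have the half-space boundary decay rate. The main new tool is a sharp inequality: the power $2/\alpha$ of the probability that an $\alpha$-stable process avoids a compact set is superharmonic in the classical sense.
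\end{abstract}

\section{Introduction and Setup}

In \cite{CKS3}, Chen, Kim and Song obtained two-sided estimates for all times for the Dirichlet heat kernel of $\Delta+a^\alpha\Delta^{\alpha/2}$ in $C^{1,1}$ domains lying between two half-spaces. The domain enters these estimates only through the distance to its boundary. In this paper we find all open sets, bounded or not, in which estimates of this form hold uniformly for $a\in(0,\infty)$.

We fix $d\ge2$ and $\alpha\in(0,2)$, and write $s:=\alpha/2$. Let $W$ be a Brownian motion in $\R^d$ with generator $\Delta$, and $Y$ an independent stable process with generator $\Delta^{\alpha/2}$. Put $X^a:=W+aY$ for $a\in[0,\infty)$, and $X^\infty:=Y$. The generator of $X^a$ is $-\psi_a(-\Delta)$, where
$$
\psi_a(\lambda):=\lambda+a^\alpha\lambda^{s}\quad(0\le a<\infty),\qquad \psi_\infty(\lambda):=\lambda^{s}.
$$
The density of $X^a_t-X^a_0$ is denoted by $p^a(t,\cdot)$.

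The letter $D$ always stands for a non-empty open proper subset of $\R^d$, and
$$
\delta(x)=\delta_D(x):={\rm dist}(x,D^c),\qquad R:={\rm diam}(D)\in(0,\infty].
$$
Let $\tau^a_D$ be the exit time of $X^a$ from $D$, and $p^a_D(t,x,y)$ the continuous transition density of the process killed at that time. Set
$$
\Psi_a(t,x):=1\wedge\big(t\,\psi_a(\delta(x)^{-2})\big)^{-1/2}.
$$
Thus $\Psi_0=1\wedge(\delta/\sqrt t)$ and $\Psi_\infty=1\wedge(\delta^{\alpha/2}/\sqrt t)$. We say that $D$ satisfies ${\rm HK}(a)$ with constant $C_0$ if, for all $x,y\in D$ and $0<t<1/\psi_a(R^{-2})$,
\begin{equation}\label{e:HK}
C_0^{-1}\,p^a\big(t,C_0(x-y)\big)\le\frac{p^a_D(t,x,y)}{\Psi_a(t,x)\Psi_a(t,y)}\le C_0\,p^a\big(t,(x-y)/C_0\big).
\end{equation}
For unbounded $D$ this is an estimate for all $t>0$. The main result of \cite{CKS3} reads as follows.

\begin{thm}[\cite{CKS3}]\label{t:CKS}
Let $D$ be a $C^{1,1}$ domain with $\{x_d>b\}\subset D\subset\{x_d>0\}$ for some $b>0$, whose path distance is comparable to the Euclidean distance. For every $M>0$, ${\rm HK}(a)$ holds for all $a\in(0,M]$ with one constant.
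\end{thm}

In $C^{1,1}$ open sets, estimates of the form \eqref{e:HK} were proved in \cite{Z} for $\Delta$, in \cite{CKS1,CT} for $\Delta^{\alpha/2}$, and in \cite{CKS2} for the sum at small times. They were later extended to wider classes of L\'evy processes \cite{BGR2,CK,CKS4,KM} and, for stable-like processes, to $C^{1,\eta}$ open sets \cite{KK}. See \cite{Gr,GR} for the rate $\delta^{\alpha/2}$ under Dini conditions, and \cite{U} for survival probabilities in smooth sets without scaling assumptions. All of these results give sufficient conditions on the boundary. In rough sets the heat kernel is known to factor through survival probabilities \cite{BGR1,GS,V}, which leaves their size open. In Lipschitz domains the rate $\delta^{\alpha/2}$ holds in an $L^2$ sense \cite{CFR}. For planar Brownian motion, deciding when the rate is exactly $\delta$ is a uniform version of the angular derivative problem, whose general solution is stated in terms of extremal length rather than Euclidean geometry \cite[Chapter V]{GM}.

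We now introduce three geometric conditions. The set $D$ is a {\it uniform domain} if there is $\kappa\in(0,1)$ such that any $x,y\in D$ are joined by a curve in $D$ of length at most $|x-y|/\kappa$ on which $\delta(\cdot)\ge\kappa(|\cdot-x|\wedge|\cdot-y|)$.

Let $\sigma(z,t)$ be the fraction of the sphere $\partial B(z,t)$ that lies in $D$. The {\it balance condition} is
\begin{equation}
\sup_{z\in\partial D}\ \sup_{0<r_1<r_2<R}\Big|\int_{r_1}^{r_2}\Big(\sigma(z,t)-\frac12\Big)\frac{dt}t\Big|<\infty.\tag{B}
\end{equation}

For $x\in D$ and $\nu\in\R^d$ let $\ell(y)=\ell_{x,\nu}(y):=1+\nu\cdot(y-x)$. With $\omega$ the area of the unit sphere and $\triangle$ the symmetric difference, define
\begin{equation}\label{e:Q}
Q_D(x,\nu):=\frac{4d}{\omega}\int_{D\triangle\{\ell>0\}}\frac{|\ell(y)|}{|y-x|^{d+2}}\,dy,\qquad
\beta(x)^2:=\delta(x)^2\inf_{\nu\in\R^d}Q_D(x,\nu).
\end{equation}
The number $\beta(x)$ measures how far $D$, seen from $x$, is from a half-space. It is an $L^2$ version, for volumes, of the $\beta$-numbers of Jones \cite{J}. The choice $\nu=0$ gives $\beta^2\le2d$. The {\it square function condition} is
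\begin{equation}
\sup_{z\in\partial D}\int_D\frac{\beta(y)^2}{|y-z|^d}\,dy<\infty.\tag{S}
\end{equation}

Here is our main result.

\begin{thm}\label{t:main}
For every non-empty open set $D\subsetneq\R^d$ the following are equivalent.
\begin{description}
\item{\rm (a)} ${\rm HK}(a)$ holds for all $a\in(0,\infty)$ with one constant.
\item{\rm (b)} ${\rm HK}(0)$ and ${\rm HK}(\infty)$ hold.
\item{\rm (c)} $D$ is a uniform domain satisfying {\rm (B)} and {\rm (S)}.
\end{description}
The constants in each statement depend only on $d$, $\alpha$ and the constants in any other.
\end{thm}

\begin{remark}\rm
(i) Condition (c) does not involve $\alpha$. So if the half-space estimates hold for Brownian motion and for one stable process, they hold for every stable process and for all the sums $X^a$.

\smallskip\noindent
(ii) The Brownian estimate ${\rm HK}(0)$ alone does not imply (c); see Example \ref{x:log}. We do not characterize the sets that work for a single process.

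\smallskip\noindent
(iii) Condition (c) holds for the domains of Theorem \ref{t:CKS}, so one may take $M=\infty$ there. It also holds for some domains that wind infinitely often around a boundary point and around infinity; see Section \ref{s:ex}.

\smallskip\noindent
(iv) Square sums of $\beta$-numbers were related to harmonic measure and Green functions in \cite{BJ,A}. Those results hold almost everywhere or in an integrated sense. Condition (S) is a bound at every boundary point.
\end{remark}

In \cite[Remark 1.5]{CKS3} the analogue of \eqref{e:HK} is conjectured for a large class of rotationally symmetric L\'evy processes. Our second result identifies the uniform domains in which the conjectured boundary factor is correct for all complete subordinate Brownian motions at once. Let $\psi\not\equiv0$ be a complete Bernstein function with $\psi(0)=0$, let $X^\psi$ have generator $-\psi(-\Delta)$, and let $\tau^\psi_D$ be its exit time. We write $\e_\lambda$ for an exponential time of rate $\lambda$, independent of everything else. We say that ${\rm SP}(\psi)$ holds if
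\begin{equation}\label{e:SP}
\P_x\big(\tau^\psi_D>\e_{\psi(r^{-2})}\big)\asymp1\wedge\Big(\frac{\psi(r^{-2})}{\psi(\delta(x)^{-2})}\Big)^{1/2},\qquad x\in D,\ 0<r<R.
\end{equation}
Here $f\asymp g$ means that $f/g$ lies between two positive constants. Let
$$
k(\lambda,x):=\P_x(W_{\e_\lambda}\notin D).
$$
This is a smoothed volume fraction of $D^c$ around $x$ at scale $\lambda^{-1/2}$. By Lemma \ref{l:I} below, (B) follows from the {\it absolute balance condition}
\begin{equation}
\sup_{z\in\partial D}\int_{R^{-2}}^\infty\Big|k(\lambda,z)-\frac12\Big|\frac{d\lambda}\lambda<\infty.\tag{A}
\end{equation}

\begin{thm}\label{t:all}
Let $D$ be a uniform domain. Then ${\rm SP}(\psi)$ holds for all $\psi$ as above, with constants independent of $\psi$, if and only if {\rm (A)} and {\rm (S)} hold.
\end{thm}

The hardest part of Theorem \ref{t:main} is the necessity of (S). For a single process, the loss caused by a rough boundary can be offset exactly by an excess of volume. The next theorem, in the quantitative form of Theorem \ref{t:def}, shows that this cannot happen for $W$ and $Y$ at the same time.

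\begin{thm}\label{t:super}
Let $E\subset\R^d$ be compact and $w(x):=\P_x(Y_t\notin E\hbox{ for all }t>0)$. Then $\Delta(w^{2/\alpha})\le0$ on $E^c$. Consequently, if $d\ge3$,
$$
\P_x(Y\hbox{ avoids }E)\ge\P_x(W\hbox{ avoids }E)^{\alpha/2},\qquad x\notin E.
$$
\end{thm}

When $E$ is a ball, Hopf's lemma shows that no larger power of $w$ is superharmonic. Two earlier results are close to Theorem \ref{t:super}. Gustafsson and Putinar \cite{GP} proved that the exponential transform of $E$ is superharmonic (see also \cite{T}); formally this is the case $\alpha=0$. De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} proved superharmonicity of the first power of the fractional ground state.

For sufficiency we treat Brownian motion by an $h$-transform with the exponential transform. We then pass to all other processes by a comparison valid in every open set (Theorem \ref{t:comp}). Its proof adapts Baxter's algebraic proof \cite{Ba} of Spitzer's identity \cite{Sp}.

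The letters $c,c_1,c_2,\dots$ denote positive constants that may change from line to line. They, and the constants in $\asymp$ and $O(1)$, depend only on $d$, $\alpha$ and the constants in the hypotheses, unless a subscript says otherwise. The geometric conditions, and the estimates for $W$ and for $Y$, are invariant under dilations of $D$. Hence a statement at a scale $r<R$ reduces to the case $r=1<R$.

\section{Preliminary estimates}

It is well known (see \cite{GO} and \cite[Section 2]{AHMNT}) that $D$ is a uniform domain if and only if the following two properties hold, with equivalent constants. We use the same $\kappa$ in both descriptions.
\begin{description}
\item{\rm (U1)} For $x\in\overline D$ and $0<r<R$ there is $x_r\in B(x,r)$ with $\delta(x_r)\ge\kappa r$.
\item{\rm (U2)} For every $N\ge1$ there is $n$ such that any $x,y\in D$ with $|x-y|\le N(\delta(x)\wedge\delta(y))$ are linked by points $y_0=x,\dots,y_n=y$ with $|y_{i+1}-y_i|\le\delta(y_i)/4$.
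\end{description}

The first lemma is standard; compare \cite[Theorem 2.2]{CKS3}.

\begin{lemma}\label{l:exit}
Let $X$ have generator $b_1\Delta+b_2\Delta^{\alpha/2}$, where $b_i\ge0$ and $b_1+b_2=1$. For $x\in D$, $r\in[1/4,1]$ and $U:=D\cap B(x,r)$,
$$
\P_x\big(X_{\tau_U}\notin B(x,r)\big)\le c_1\E_x[\tau_U]\le c_2\P_x(\tau_D>\e_1).
$$
\end{lemma}

\pf Apply Dynkin's formula to $1-f(\cdot-x)$, where $f\in C_c^\infty(B(0,1/4))$ and $0\le f\le f(0)=1$. This gives the first inequality. Since $\P_0(|X_1|>2)\ge c$, we have $\sup_y\E_y[\tau_U]\le c$. The Markov property at $\e_1$ and the identity $\E_x[\tau_U\wedge\e_1]=\P_x(\tau_U>\e_1)$ now give $\E_x[\tau_U]\le(1+c)\P_x(\tau_U>\e_1)$. \qed

The following notation is used in Sections \ref{s:suff} and \ref{s:nec}. For $z\in\partial D$ put
\begin{equation}\label{e:loc}
E:=\overline B(z,1)\setminus D,\qquad\Omega:=E^c,\qquad D_1:=D\cap B(z,1/2).
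\end{equation}
Then $D\subset\Omega$, and $\delta_\Omega=\delta$ on $D_1$. The exponential transform of $E$ is
$$
\rho(x):=\exp\Big(-\frac2\omega\int_E\frac{dy}{|x-y|^d}\Big),\qquad x\in\Omega.
$$
Set $V:=-\Delta\rho/\rho$. The inequality $V\ge0$ in the next lemma is due to \cite{GP}.

\begin{lemma}\label{l:rho}
For $x\in\Omega$ and $\nu\in\R^d$,
\begin{equation}\label{e:quad}
Q_\Omega(x,\nu)=V(x)+|\nu-\nabla\log\rho(x)|^2 .
\end{equation}
In particular $0\le V\le2d\,\delta_\Omega^{-2}$. Moreover,
\begin{equation}\label{e:Vbeta}
|\delta^2V-\beta^2|\le c\,\delta\qquad\hbox{on }D_1 .
\end{equation}
\end{lemma}

\pf Take $x=0$. Since $\int_{1/b}^\infty(br-1)r^{-3}dr=b^2/2$, polar coordinates give $\frac{4d}\omega\int_{\{\ell\le0\}}|\ell(y)||y|^{-d-2}dy=|\nu|^2$. Hence
\begin{equation}\label{e:quad2}
Q_\Omega(0,\nu)=|\nu|^2+\frac{4d}\omega\int_{\Omega^c}\frac{1+\nu\cdot y}{|y|^{d+2}}\,dy.
\end{equation}
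Differentiating under the integral shows that the right side equals $|\nu|^2-\Delta\log\rho(0)-2\nu\cdot\nabla\log\rho(0)$. This proves \eqref{e:quad}, and so $V=\inf_\nu Q_\Omega(\cdot,\nu)$.

Formula \eqref{e:quad2} also holds with $D$ in place of $\Omega$. For $x\in D_1$, both quadratics therefore attain their minimum in $\{|\nu|\le2d/\delta(x)\}$. They differ by at most $c(1+|\nu|)$, because $D$ and $\Omega$ agree in $B(x,1/2)$. This gives \eqref{e:Vbeta}. \qed

\begin{lemma}\label{l:bal}
If $x\in D_1$, $z'\in\partial D$ and $|x-z'|\le N\delta(x)$, then
$$
\log\frac{\rho(x)}{\delta(x)}=2\int_{\delta(x)}^1\Big(\sigma(z',t)-\frac12\Big)\frac{dt}t+O_N(1).
$$
\end{lemma}

\pf The set $E$ misses $B(x,\delta(x))$. So in the integral defining $\rho(x)$, the regions $|y-x|\le2N\delta(x)$ and $|y-x|\ge1/2$ contribute $O_N(1)$. Elsewhere $E$ agrees with $D^c$, and $|y-x|^{-d}$ differs from $|y-z'|^{-d}$ by at most $cN\delta(x)|y-x|^{-d-1}$. Polar coordinates around $z'$ give
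$$
-\log\rho(x)=2\int_{\delta(x)}^1(1-\sigma(z',t))\frac{dt}t+O_N(1),
$$
which is the assertion. \qed

\section{Survival probability estimates in arbitrary open sets}

In this section $D$ is arbitrary, and $\psi\not\equiv0$ is a complete Bernstein function, possibly with $\psi(0)>0$. By \cite[Theorem 6.10]{SSV}, such functions are, up to a positive factor, exactly those of the form
\begin{equation}\label{e:exp}
\psi(\lambda)=\exp\int_0^\infty\Big(\frac r{1+r^2}-\frac1{\lambda+r}\Big)\eta(r)\,dr,\qquad0\le\eta\le1 .
\end{equation}
The function $\psi_0(\lambda)=\lambda$ corresponds to $\eta\equiv1$. So the conjugate $\psi^*(\lambda):=\lambda/\psi(\lambda)$ is a complete Bernstein function, and it corresponds to $1-\eta$.

Let $T$ be the subordinator with Laplace exponent $\psi$, independent of $W$, and let $X=X^\psi=W_T$. For $m>0$ put $\zeta:=\inf\{t:T_t\ge\e_m\}$. By the lack of memory of $\e_m$, the process $(X_t,\,t<\zeta)$ is a L\'evy process killed at an independent exponential time of rate $\psi(m)$, and
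$$
\E_0[e^{i\xi\cdot X_t};\,t<\zeta]=e^{-t\psi(m+|\xi|^2)}.
$$
For $x\in D$ define
$$
S^\psi(m,x):=\P_x(X_t\in D\hbox{ for all }t<\zeta),\qquad
I^\psi(m,x):=\int_0^\infty\P_x(X_t\notin D,\ t<\zeta)\frac{dt}t .
$$
For $\psi=\psi_0$ we write $S^0$ and $I^0$. Thus $S^0(m,x)=\P_x(\tau^0_D>\e_m)$.

\begin{lemma}\label{l:clock}
If $\psi(0)=0$, then $\frac12S^\psi(m,x)\le\P_x(\tau^\psi_D>\e_{\psi(m)})\le2S^\psi(m,x)$.
\end{lemma}

\pf Let $q:=\psi(m)$. There is a non-increasing $f$ with $\P_x(\tau_D^\psi>t,\,t<\zeta)=e^{-qt}f(t)$ and $S^\psi=\int_0^\infty qe^{-qt}f(t)dt$. Hence
$$
\P_x(\tau^\psi_D>\e_q,\ \e_q<\zeta)=\int_0^\infty qe^{-2qt}f(t)dt\in[S^\psi/2,\,S^\psi].
$$
Also $\P_x(\tau^\psi_D>\e_q\ge\zeta)\le S^\psi$. \qed

Next we consider random walks. Products of measures are convolutions, $1$ is the unit mass at the origin, and $|\sa|$ is the total mass of $\sa$. A measure $\sa\ge0$ with $|\sa|<1$ is the step distribution of a killed random walk started at $0$. For a Borel set $A$, let $\sS_A(\sa)$ be the probability that every step of this walk lands in $A$.

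\begin{lemma}\label{l:rw}
Let $\sa,\sfb,\sfc$ be non-negative measures of mass less than one with $(1-\sa)(1-\sfb)=1-\sfc$. Then
$$
\sS_A(\sfc)\le\sS_A(\sa)\,\sS_A(\sfb).
$$
Moreover, $\sS_A(\sa)\le\exp\big(-\sum_{j\ge1}\sa^j(A^c)/j\big)$ for every $\sa\ge0$ with $|\sa|<1$.
\end{lemma}

\pf Let $P\mu$ be the restriction of $\mu$ to $A$. The occupation measure $H_\sa$ of the walk, up to its first step outside $A$, is obtained by iterating $H_\sa=1+P(\sa H_\sa)$. Also $\sS_A(\sa)=(1-|\sa|)|H_\sa|$. The elementary inequality
$$
\1_A(x)\1_A(y)\ge\1_A(x+y)\big(\1_A(x)+\1_A(y)-1\big)
$$
shows that, for finite measures $\mu_1,\mu_2\ge0$,
$$
(P\mu_1)(P\mu_2)\ge P\big((P\mu_1)\mu_2+\mu_1(P\mu_2)-\mu_1\mu_2\big).
$$
Take $\mu_1=\sa H_\sa$ and $\mu_2=\sfb H_\sfb$. Then
$$
H_\sa H_\sfb=(1+P\mu_1)(1+P\mu_2)\ge1+P\big(\mu_1H_\sfb+\mu_2H_\sa-\mu_1\mu_2\big)=1+P(\sfc H_\sa H_\sfb).
$$
Since $\sfc\ge0$, iteration gives $H_\sa H_\sfb\ge H_\sfc$. Taking total masses proves the first claim.

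For $\theta\in(0,1]$, the measure $\sa_\theta:=1-(1-\sa)^\theta$, defined by the binomial series, is non-negative. By the first claim and induction,
$$
\sS_A(\sa)\le\sS_A(\sa_{1/n})^n\le\big(1-\sa_{1/n}(A^c)\big)^n.
$$
Finally, $n\sa_{1/n}\to\sum_j\sa^j/j$ in total variation. \qed

\begin{lemma}\label{l:I}
For $x\in D$ and $m>0$,
\begin{equation}\label{e:I}
I^\psi(m,x)=\int_m^\infty\eta(\lambda-m)\,k(\lambda,x)\frac{d\lambda}\lambda\le\frac{2d}{m\delta(x)^2}.
\end{equation}
If $m\le\delta(x)^{-2}$, $z\in\partial D$ and $|x-z|\le N\delta(x)$, then uniformly in $\psi$,
\begin{equation}\label{e:I2}
I^\psi(m,x)=\frac12\log\frac{\psi(\delta(x)^{-2})}{\psi(m)}+\int_m^{\delta(x)^{-2}}\eta(\lambda-m)\Big(k(\lambda,z)-\frac12\Big)\frac{d\lambda}\lambda+O_N(1).
\end{equation}
Moreover, for $0<r_1<r_2$,
\begin{equation}\label{e:ksigma}
\int_{r_2^{-2}}^{r_1^{-2}}\Big(k(\lambda,z)-\frac12\Big)\frac{d\lambda}\lambda=-2\int_{r_1}^{r_2}\Big(\sigma(z,t)-\frac12\Big)\frac{dt}t+O(1).
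\end{equation}
\end{lemma}

\pf Let $\Pi(du):=e^{-mu}\int_0^\infty\P(T_t\in du)\,t^{-1}dt$ on $(0,\infty)$, so that $I^\psi=\int\P_x(W_u\notin D)\Pi(du)$. By Frullani's integral and \eqref{e:exp}, for $M>0$,
\begin{equation}\label{e:fru}
\int(1-e^{-Mu})\Pi(du)=\log\frac{\psi(m+M)}{\psi(m)}=\int_m^\infty\eta(\lambda-m)\frac M{\lambda+M}\frac{d\lambda}\lambda .
\end{equation}
By uniqueness of L\'evy measures, $\Pi$ has density $\int_m^\infty e^{-\lambda u}\eta(\lambda-m)d\lambda$. Chebyshev's inequality gives $k(\lambda,x)\le2d/(\lambda\delta(x)^2)$, and \eqref{e:I} follows.

Now take $M=\delta(x)^{-2}\ge m$. The range $\lambda\ge M$ contributes at most $2d$ to \eqref{e:I}. For $\lambda\le M$ we use $|k(\lambda,x)-k(\lambda,z)|\le c|x-z|\sqrt\lambda$. The right side of \eqref{e:fru} differs from $\int_m^M\eta(\lambda-m)\,d\lambda/\lambda$ by at most $2\log2$. Since $\psi(M)\le\psi(m+M)\le2\psi(M)$, we get \eqref{e:I2}.

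Finally, $k(\lambda,z)=1-\E_0[\sigma(z,|W_{\e_1}|/\sqrt\lambda)]$ and $\E_0\big|\log|W_{\e_1}|\big|<\infty$. A change of variables gives \eqref{e:ksigma}. \qed

The upper bound below is the one-sided form of Spitzer's identity, and we claim no novelty for it. The lower bound says that the loss in it is largest for Brownian motion.

\begin{thm}\label{t:comp}
For every open set $D$, every $x\in D$ and $m>0$,
$$
S^0(m,x)\,e^{I^0(m,x)}\le S^\psi(m,x)\,e^{I^\psi(m,x)}\le1 .
$$
\end{thm}

\pf Observe $(X_t,\,t<\zeta)$ at the points of an independent Poisson process of rate $n$. This gives a killed random walk whose step distribution $\sa_n$ has Fourier transform $n/(n+\psi(m+|\xi|^2))$, and
$$
\sum_{j\ge1}\frac{\sa_n^j}j=\int_0^\infty(1-e^{-nt})\,\P_0(X_t\in\cdot\,,\ t<\zeta)\frac{dt}t .
$$
Since $S^\psi\le\sS_{D-x}(\sa_n)$, Lemma \ref{l:rw} and monotone convergence give the upper bound.

Define $\sfb_n$ in the same way from $\psi^*$, and define $\sfc_n$ by $1-\sfc_n=(1-\sa_n)(1-\sfb_n)$. The Fourier transform of $\sfc_n$ is $1-\chi(m+|\xi|^2)$, where
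$$
\chi(\lambda):=\frac\lambda{n^2+n\psi(\lambda)+n\psi^*(\lambda)+\lambda}.
$$
This is the conjugate of a complete Bernstein function, with $\chi(0)=0$ and $\chi\le1$. Hence $1-\chi$ is the Laplace transform of a probability measure on $[0,\infty)$. So $\sfc_n\ge0$, and the walk with steps $\sfc_n$ is $W$ observed at those points of an independent renewal process that precede $\e_m$. Let $D^\eps:=\{\delta>\eps\}$ with $\eps<\delta(x)$, and $A:=D^\eps-x$. By Lemma \ref{l:rw},
$$
\P_x(\tau^0_{D^\eps}>\e_m)\le\sS_A(\sfc_n)\le\sS_A(\sa_n)\,\sS_A(\sfb_n).
$$
As $n\to\infty$, the quantity $\sS_A(\sa_n)=\E_x\exp(-n\int_0^\zeta\1_{\{X_t\notin D^\eps\}}dt)$ tends to the probability that the integral vanishes. On that event, right continuity gives $\delta(X_t)\ge\eps$ for all $t<\zeta$. So the limit is at most $S^\psi$, and likewise for $\psi^*$. Letting $\eps\to0$ and using the continuity of $W$, we obtain
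$$
S^0\le S^\psi S^{\psi^*}\le S^\psi e^{-I^{\psi^*}}.
$$
By \eqref{e:I}, $I^{\psi^*}=I^0-I^\psi$. This gives the lower bound. \qed

\section{Survival probability estimates in uniform domains}\label{s:suff}

In this section we deduce the boundary decay rates from (B) and (S). We first need a weighted Sobolev inequality. Its proof follows the method of \cite{DD}.

\begin{lemma}\label{l:sob}
Let $D$ be a uniform domain with $R>2/\kappa$, and let $D_1$ be as in \eqref{e:loc}. For $f\in C_c^\infty(D_1)$,
$$
\int|f|^{2+4/d}\delta^2dx\le c\Big(\int|\nabla f|^2\delta^2dx\Big)^{1+2/d}.
$$
\end{lemma}

\pf Let $x\in D_1$. Consider $x$ and the points $x_r$ of (U1) for $r=2^j\delta(x)$, $j=1,2,\dots$, up to the first $j$ with $\kappa r\ge1$. Link consecutive points by (U2). We obtain a chain $y_0=x,\dots,y_n$ with $|x-y_i|\le c\delta(y_i)$, in which each dyadic range of values of $\delta$ occurs a bounded number of times.

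The balls $B_i:=B(y_i,\delta(y_i)/2)$ have bounded overlap, and consecutive ones share a fixed fraction of their volume. Also $f=0$ on $B_n$, because $\delta(y_n)\ge1$. We have $|f(x)-f_{B_0}|\le c\int_{B_0}|\nabla f(y)||x-y|^{1-d}dy$, where $f_{B_0}$ is the mean over $B_0$. Adding the $L^1$ Poincar\'e inequalities on the $B_i$ gives
$$
|f(x)|\le c\int_{\{y:\,|x-y|\le c\delta(y)\}}\frac{|\nabla f(y)|}{|x-y|^{d-1}}\,dy .
$$
Thus $\int|f|g\le c\int|\nabla f|\,\delta\,{\cal M}g$ for $g\ge0$, where $\cal M$ is the Hardy--Littlewood maximal operator. By duality, $\|f\|_2\le c\|\delta\nabla f\|_2$.

Recall that $|\nabla\delta|\le1$. If $d\ge3$, the inequalities of H\"older and Sobolev give
$$
\int|f|^{2+4/d}\delta^2\le\|\delta f\|_{2d/(d-2)}^2\|f\|_2^{4/d}\le c\big(\|\delta\nabla f\|_2+\|f\|_2\big)^2\|f\|_2^{4/d}.
$$
If $d=2$, then $\|\delta f^2\|_2\le c\|\nabla(\delta f^2)\|_1\le c\|f\|_2(\|\delta\nabla f\|_2+\|f\|_2)$. The lemma follows in both cases. \qed

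\begin{prop}\label{p:BM}
Let $D$ be a uniform domain satisfying {\rm (B)} and {\rm (S)}. Then $S^0(m,x)\ge c\,(1\wedge\delta(x)\sqrt m)$ for $x\in D$ and $m>R^{-2}$.
\end{prop}

\pf The function $m\mapsto S^0(m,x)=\E_x[1-e^{-m\tau^0_D}]$ is concave, so we may replace $m$ by $4m/\kappa^2$. After scaling, $m=1$ and $R>2/\kappa$. We may also assume $\delta(x)<1/8$. Let $z\in\partial D$ be nearest to $x$, and use the notation \eqref{e:loc}. By Lemma \ref{l:bal} and (B), $\rho\asymp\delta$ on $D_1$.

Let $U:=D\cap B(x,1/4)$. For $n>1/\delta(x)$ the set $U_n:=U\cap\{\delta>1/n\}$ contains $x$ and is relatively compact in $D_1$. Let $Z$ be the diffusion with generator $\Delta+2\nabla\log\rho\cdot\nabla$, run until it leaves $U_n$. By Girsanov's theorem and Jensen's inequality,
\begin{equation}\label{e:gir}
\E_x\big[\rho(W_{\tau_{U_n}})\big]=\rho(x)\,\E_x\Big[e^{-\int_0^{\tau_{U_n}}V(Z_t)dt}\Big]\ge\rho(x)\exp\Big(-\E_x\int_0^{\tau_{U_n}}V(Z_t)dt\Big).
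\end{equation}
The killed process has Dirichlet form $\int|\nabla f|^2\rho^2dx$ on $L^2(U_n,\rho^2dx)$. By Lemma \ref{l:sob}, this form satisfies the Sobolev inequality of dimension $d+2$. By the theorems of Varopoulos and Davies (see \cite[Sections 2.4 and 3.2]{Da}), its transition density with respect to $\rho^2dy$ is therefore at most
$$
c\,t^{-(d+2)/2}e^{-|x-y|^2/(5t)},
$$
with $c$ independent of $n$.

In particular, the expected time spent by $Z$ in $B:=B(x,\delta(x)/2)$ is at most
$$
\delta(x)^2+c\,\delta(x)^{d+2}\int_{\delta(x)^2}^\infty t^{-(d+2)/2}dt\le c\,\delta(x)^2,
$$
and $V\le c\delta(x)^{-2}$ on $B$. For $y\notin B$ we have $|y-z|\le3|x-y|$, so the Green function of $Z$ is at most $c|y-z|^{-d}$. By \eqref{e:Vbeta}, (S) and $\delta(y)\le|y-z|$,
$$
\E_x\int_0^{\tau_{U_n}}V(Z_t)dt\le c+c\int_{D_1}\frac{\beta(y)^2+\delta(y)}{|y-z|^d}\,dy\le c_1 .
$$
Since $\rho\le1$, \eqref{e:gir} now gives
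$$
c_2\delta(x)\le c/n+\P_x\big(W_{\tau_U}\notin B(x,1/4)\big).
$$
Let $n\to\infty$ and apply Lemma \ref{l:exit}. \qed

\begin{thm}\label{t:surv}
Let $D$ be a uniform domain satisfying {\rm (B)} and {\rm (S)}. Then, uniformly in the complete Bernstein function $\psi$,
\begin{equation}\label{e:SI}
S^\psi(m,x)\asymp e^{-I^\psi(m,x)},\qquad x\in D,\ m>R^{-2}.
\end{equation}
The estimate ${\rm SP}(\psi_a)$ holds uniformly in $a\in[0,\infty]$. If {\rm (A)} holds, then ${\rm SP}(\psi)$ holds uniformly in all $\psi$ with $\psi(0)=0$.
\end{thm}

\pf If $m\le\delta(x)^{-2}$, then \eqref{e:I2}, \eqref{e:ksigma} and (B) give $I^0=-\log(\delta(x)\sqrt m)+O(1)$. Otherwise we use $I^0\ge0$. In both cases $S^0e^{I^0}\ge c$ by Proposition \ref{p:BM}, and \eqref{e:SI} follows from Theorem \ref{t:comp}.

By Lemma \ref{l:clock}, \eqref{e:SI} and \eqref{e:I}, to prove ${\rm SP}(\psi)$ it remains to bound the integral in \eqref{e:I2}, with $z$ nearest to $x$. Under (A) this is immediate. For $\psi_a$ with $a<\infty$, taking boundary values on the negative axis in \eqref{e:exp} gives
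$$
\eta(r)=\pi^{-1}\arg\big(a^\alpha e^{i\pi s}-r^{1-s}\big),
$$
and $\eta\equiv s$ for $a=\infty$. These functions are monotone. So the integral is bounded by the second mean value theorem, \eqref{e:ksigma} and (B). \qed

\section{Heat kernel estimates in uniform domains}

Here we pass from survival probabilities to heat kernels, following the scheme of \cite{BGR1,CKS3}. We use two standard consequences of the L\'evy system formula; see \cite[Lemma 2]{BGR1} and \cite[Lemmas 3.3 and 4.2]{CKS3}. Let $J$ be the jump kernel. Let $U_1\ni x$ and $U_3\ni y$ be open subsets of $D$ at positive distance from each other, and $U_2:=D\setminus(U_1\cup U_3)$. Then
\begin{align}
p_D(t,x,y)&\le\P_x(X_{\tau_{U_1}}\in U_2)\sup_{u<t,\ y'\in U_2}p(u,y'-y)+\E_x[\tau_{U_1}]\sup_{U_1\times U_3}J,\label{e:up}\\
p_D(t,x,y)&\ge t\,\P_x(\tau_{U_1}>t)\,\P_y(\tau_{U_3}>t)\inf_{U_1\times U_3}J.\label{e:low}
\end{align}

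\begin{thm}\label{t:hk}
Let $D$ be a uniform domain and $a\in[0,\infty]$. Then ${\rm SP}(\psi_a)$ implies ${\rm HK}(a)$, with a constant that depends on $a$ only through the constants in ${\rm SP}(\psi_a)$.
\end{thm}

\pf Given $t$, choose $r<R$ with $t\psi_a(r^{-2})=1$, and rescale space by $r$ and time by $t$. We may then assume that $t=1<R$ and that the process is $X_u=W_{b_1u}+Y_{b_2u}$ with $b_1+b_2=1$. Write $\Psi(x)$ for the boundary factor at time one. Then $\Psi\le\delta^s$, and the hypothesis gives
\begin{equation}\label{e:sp1}
\P_x(\tau_D>\e_1)\asymp\Psi(x),\qquad\P_x(\tau_D>u)\le2\P_x(\tau_D>\e_{1/u})\le c\,\Psi(x)/\sqrt u\quad(u\le1).
\end{equation}
Put $h_K(x):=e^{-|x|^2/K}+b_2(1\wedge|x|^{-d-\alpha})$. In this normalization the free estimates of \cite{CKu,SV}, as stated in \cite[Theorem 1.1]{CKS3}, read
$$
c^{-1}h_{1/c}\le p(1,\cdot)\le c\,h_c.
$$
So it suffices to bound $p_D(1,x,y)/(\Psi(x)\Psi(y))$ above and below by multiples of functions $h_K(x-y)$.

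\smallskip\noindent{\it Upper bound.} The density $p(u,\cdot)$ is the convolution of a Gaussian and a stable density. Hence $p(u,\cdot)\le c_u$, and $p(u,x)\le c\,h_c(x)$ for $u\le1\le|x|$. We claim that
\begin{equation}\label{e:half}
p_D(u,x,y)\le c_u\Psi(x)h_c(x-y),\qquad0<u\le1 .
\end{equation}
For $|x-y|\le4$, use $p_D(u,x,y)\le\P_x(\tau_D>u/2)\sup p(u/2,\cdot)$. For $|x-y|>4$, apply \eqref{e:up} with $U_1=D\cap B(x,1)$ and $U_3=\{y'\in D:|y'-x|>|x-y|/2\}$, and then Lemma \ref{l:exit} and \eqref{e:sp1}. This proves \eqref{e:half}. Since $h_c*h_c(x)\le2\|h_c\|_1h_c(x/2)$, symmetry and the semigroup property give
\begin{equation}\label{e:full}
p_D(u,x,y)\le c_u\Psi(x)\Psi(y)h_{c_1}(x-y),\qquad0<u\le1.
\end{equation}

\smallskip\noindent{\it Lower bound.} By \eqref{e:sp1}, for $t_0\le1/4$,
$$
c_2\Psi(x)\le\P_x(\tau_D>\e_1)\le c\sqrt{t_0}\,\Psi(x)+\P_x(\tau_D>t_0).
$$
Fix $t_0$ so small that $\P_x(\tau_D>t_0)\ge c_2\Psi(x)/2$. Let $A_x:=\{x':\delta(x')\ge\eps,\ |x'-x|\le1/\eps\}$. By \eqref{e:full}, the integral of $p_D(t_0,x,\cdot)$ over $D\setminus A_x$ is at most $c\,\eps^s\Psi(x)$. So we can fix $\eps\in(0,1)$ such that
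\begin{equation}\label{e:lift}
\int_{A_x}p_D(t_0,x,x')\,dx'\ge c_2\Psi(x)/4,\qquad x\in D.
\end{equation}
Let $u:=1-2t_0\ge1/2$. By \eqref{e:lift} at $x$ and at $y$ and the semigroup property, it remains to prove
\begin{equation}\label{e:int}
p_D(u,x',y')\ge c^{-1}h_{1/c}(x'-y')\qquad\hbox{if }\delta(x')\wedge\delta(y')\ge\eps .
\end{equation}

Apply \eqref{e:low} with balls of radius $\eps/32$. For $u'\in[1/4,1]$ this gives
\begin{equation}\label{e:jump}
p_D(u',x',y')\ge c\,b_2\big(1\wedge|x'-y'|^{-d-\alpha}\big)\quad\hbox{if }\delta(x')\wedge\delta(y')\ge\frac\eps2,\ |x'-y'|\ge\frac\eps8 .
\end{equation}

\noindent{\it Case 1}: $b_2\ge1/2$. If $|x'-y'|\ge\eps/8$, then \eqref{e:jump} implies \eqref{e:int}. Otherwise use \eqref{e:jump} twice, passing through $B(x',\eps/2)\setminus B(x',\eps/4)$ at time $u/2$.

\smallskip\noindent{\it Case 2}: $b_1\ge1/2$. By \eqref{e:jump}, it suffices to show $p_D(u,x',y')\ge c^{-1}e^{-c|x'-y'|^2}$. Join $x'$ to $y'$ by a curve as in the definition of a uniform domain. On this curve $\delta\ge4\eps'$, where $\eps':=\kappa\eps/8$. Let $\Gamma$ be its $2\eps'$-neighborhood. The usual chaining along the curve, in about $c(1+|x'-y'|^2)$ steps, gives
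$$
p^0_\Gamma(b_1u,x',y'')\ge c^{-1}e^{-c|x'-y'|^2}\qquad\hbox{for }|y''-y'|\le\eps'.
$$
Start $Y$ at the origin and condition on it. Then
$$
p_D(u,x',y')\ge\E\Big[p^0_\Gamma(b_1u,x',y'-Y_{b_2u});\ \sup_{t\le1}|Y_t|<\eps'/2\Big].
$$
The last event has a fixed positive probability, and \eqref{e:int} follows. \qed

\section{Superharmonicity of powers of escape probabilities}

In this section $E$ is any non-empty compact set, $w$ is as in Theorem \ref{t:super}, and $v:=w^{1/s}$. Put $\gamma:=d-\alpha>0$ and ${\cal U}\mu(x):=\int|x-y|^{-\gamma}\mu(dy)$. There is a finite measure $\mu$ on $E$, a multiple of the equilibrium measure, such that
\begin{equation}\label{e:eq}
w=1-{\cal U}\mu\qquad\hbox{on }\R^d;
\end{equation}
see \cite[Section 42]{Sa}. So $w$ is smooth on $E^c$ and tends to one at infinity. It is positive on $E^c$, since $Y$ can jump far away. The next result is a quantitative form of Theorem \ref{t:super}.

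\begin{thm}\label{t:def}
Let $x\notin E$, $\nu:=\nabla\log v(x)$ and $\ell:=\ell_{x,\nu}$. There is $c=c(d,\alpha)>0$ such that
$$
-w(x)\frac{\Delta v(x)}{v(x)}\ge c\int_{\{\ell<0\}}\frac{|\ell(y)|^{1-s}w(y)}{|y-x|^{d+2}}\,dy+c\int_{\{\ell>0\}}\frac{\ell(y)}{|y-x|^{d+2}}\Big(|y-x|^2\wedge\frac{\ell(y)}{|\nu|^2}\Big)^s\mu(dy).
$$
\end{thm}

\pf Take $x=0$. By \eqref{e:eq},
$$
s\,w(0)\nu=\nabla w(0)=-\gamma\int\frac{y\,\mu(dy)}{|y|^{\gamma+2}},\qquad\Delta w(0)=-2\gamma(1-s)\int\frac{\mu(dy)}{|y|^{\gamma+2}} .
$$
At the origin $\Delta v/v=\Delta w/(sw)+(1-s)|\nu|^2$. Therefore
\begin{equation}\label{e:L}
L:=-\frac{s\,w(0)}{1-s}\frac{\Delta v(0)}{v(0)}=2\gamma\int\frac{\ell(y)}{|y|^{\gamma+2}}\,\mu(dy)+s|\nu|^2w(0).
\end{equation}
If $\nu=0$, this is the assertion. Assume $\nu\ne0$.

We use the Barenblatt profile of \cite{BIK,CV}. By \cite[Lemma 4.1]{BIK}, the potential of $(1-|\xi|^2)_+^{1-s}$ is a positive multiple of $1-\gamma|\xi|^2/d$ on the closed unit ball. So there is $c_0>0$ such that, with $g(\xi):=c_0(1-|\xi|^2)_+^{1-s}$, the radial function
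$$
F(\xi):={\cal U}g(\xi)-2d+2\gamma|\xi|^2
$$
vanishes for $|\xi|\le1$. Since $g\in C^{1-s}$ and $\cal U$ has order $2s$, $F$ is $C^1$. For $|\xi|=1+t>1$,
$$
\Delta F(\xi)=4\gamma d+2\gamma(1-s)\int\frac{g(\xi')\,d\xi'}{|\xi-\xi'|^{\gamma+2}}\ge c\,(1+t^{s-1}).
$$
For $t\le1/2$ the last bound comes from the ball of radius $t/2$ centered at $(1-t)\xi/|\xi|$. Integrating twice in the radius gives $F\ge c(t^2+t^{1+s})$, that is,
\begin{equation}\label{e:F}
F(\xi)\ge c\,(|\xi|^2-1)\big(1\wedge(|\xi|^2-1)\big)^s\qquad\hbox{for }|\xi|>1.
\end{equation}

We now transfer $F$ to the half-space by an inversion. Put $b:=|\nu|/2$ and $\xi(y):=y/(b|y|^2)+\nu/|\nu|$. Then
$$
|\xi(y)|^2-1=\frac{\ell(y)}{b^2|y|^2},\qquad|y-y'|=b\,|y||y'|\,|\xi(y)-\xi(y')|,\qquad d\xi=\frac{dy}{b^d|y|^{2d}}.
$$
Define $K(y):=c_0|\ell(y)|^{1-s}|y|^{-d-2}\1_{\{\ell(y)<0\}}$. The formulas above give $K(y)dy=b^{2+\gamma}|y|^\gamma g(\xi)d\xi$. Hence
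$$
{\cal U}K(y)=b^2|y|^{-\gamma}\,{\cal U}g(\xi(y)),\qquad\int K\,dy=b^2\,{\cal U}g(\nu/|\nu|)=s|\nu|^2 .
$$
It follows that
$$
b^2|y|^{-\gamma}F(\xi(y))={\cal U}K(y)+2\gamma\,\ell(y)|y|^{-\gamma-2}-s|\nu|^2|y|^{-\gamma}.
$$
Integrate this against $\mu$. By \eqref{e:eq}, $\int{\cal U}K\,d\mu=s|\nu|^2-\int Kw\,dy$ and $\int|y|^{-\gamma}\mu(dy)=1-w(0)$. Comparing with \eqref{e:L}, we arrive at the identity
$$
L=\int K(y)w(y)\,dy+\int_{\{\ell>0\}}b^2|y|^{-\gamma}F(\xi(y))\,\mu(dy).
$$
The theorem follows from this and \eqref{e:F}. \qed

\noindent{\bf Proof of Theorem \ref{t:super}.} Theorem \ref{t:def} gives $\Delta v\le0$ on $E^c$. Hence $v(x)\ge\E_x[v(W_t);\,\tau^0_{E^c}>t]$. If $d\ge3$, then $v(W_t)\to1$ almost surely as $t\to\infty$, which gives the second assertion. \qed

\section{Necessity of the geometric conditions}\label{s:nec}

We begin with two consequences of the Brownian estimate. In the next two lemmas $p_D$ means $p^0_D$.

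\begin{lemma}\label{l:unif}
If ${\rm HK}(0)$ holds, then $D$ is a uniform domain.
\end{lemma}

\pf For $x\in D$ and $2t<R^2$, insert \eqref{e:HK} into $p_D(2t,x,x)=\int_Dp_D(t,x,y)^2dy$. This gives
$$
\int_Dt^{-d/2}e^{-|x-y|^2/(ct)}\,\Psi_0(t,y)^2dy\ge c_1 .
$$
For a large constant $N$, the points with $|x-y|\ge N\sqrt t$ or $\delta(y)\le\sqrt t/N$ contribute less than $c_1$. Taking $\sqrt t=r/(2N)$ proves (U1). Points of $\partial D$ are handled by approximation.

Let $x,y$ be as in (U2) and $r:=\delta(x)\wedge\delta(y)$. Then $p_D(r^2,x,y)\ge c_Nr^{-d}$. For $\eps<1/(2N)$ put $U:=B(y,r/\eps)\cap\{\delta>\eps r\}$. A point $y'\in\partial U$ either has $|y'-y|=r/\eps$, or has $\delta(y')=\eps r$ and $|y'-y|\ge r/2$. By the strong Markov property and \eqref{e:HK},
$$
p_D(r^2,x,y)-p_U(r^2,x,y)\le\sup_{t\le r^2,\ y'\in\partial U}p_D(t,y',y)\le c\,\eps r^{-d}.
$$
So for small $\eps=\eps(N)$, the points $x$ and $y$ lie in one component of $U$. Cover that component by a bounded number of balls of radius $\eps r/8$ centered in it. This yields the chain in (U2). \qed

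\begin{lemma}\label{l:hopf}
Assume ${\rm HK}(0)$ and $R>1$, and let $z$ and $D_1$ be as in \eqref{e:loc}. There are $c,\eps>0$ such that every non-negative $C^2$ superharmonic function $f$ on $D_1$ satisfies
$$
f(x)\ge c\,\delta(x)\inf_{D_1\cap\{\delta\ge\eps\}}f,\qquad x\in D\cap B(z,1/8).
$$
\end{lemma}

\pf Let $r\le1/16$ and $\eps:=\kappa r/2$. We may assume $\delta(x)\le r$. The ball $B:=B(x_r,\eps)$ lies in $D_1\cap\{\delta\ge\eps\}$, and $p_D(r^2,y,x)\ge c\,\delta(x)r^{-d-1}$ for $y\in B$. On the other hand,
$$
p_D(r^2,y,x)-p_{D_1}(r^2,y,x)\le\sup_{t\le r^2,\ |y'-x|\ge1/4}p_D(t,y',x)\le c_1\delta(x).
$$
Fix $r$ so small that $p_{D_1}(r^2,x,\cdot)\ge\delta(x)$ on $B$, and use $f(x)\ge\int_Bp_{D_1}(r^2,x,y)f(y)dy$. \qed

We next show that the superharmonicity defect of $v$ controls the geometry.

\begin{lemma}\label{l:key}
Let $D$ be a uniform domain with $R>1$ that satisfies ${\rm SP}(\psi_\infty)$. Let $E$, $\Omega$ and $D_1$ be as in \eqref{e:loc}, and let $v=w^{1/s}$ be associated with $E$. Then $v\asymp\delta$ on $D_1$, and
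\begin{equation}\label{e:key}
Q_\Omega\big(x,\nabla\log v(x)\big)\le-c\,\Delta v(x)/v(x),\qquad x\in D_1 .
\end{equation}
\end{lemma}

\pf {\it Step 1: estimates for $w$ and $\mu$.} To avoid $E$ from $x\in D_1$, the process $Y$ must leave $D\cap B(x,1/2)$ by landing outside $B(x,1/2)$. Lemma \ref{l:exit} gives $w\le c\delta^s$ on $D_1$.

For the lower bound, note that $w\ge c$ outside $B(z,2)$, by comparison with $\overline B(z,1)$. Let $D'\subset\Omega$ be open, $U:=D'\cap B(z,2)$, $y\in U$, and $q:=\P_y(Y_{\tau_U}\notin B(z,2))$. Then $w(y)\ge cq$, and $q\ge c\,\E_y[\tau_U]$ by the L\'evy system formula. Thus
$$
\P_y(\tau^\infty_{D'}>\e_1)\le\E_y[\tau_U]+q\le c\,w(y).
$$
Apply this with $D'=D$ and with half-spaces tangent to $B(z,1)$, for which ${\rm SP}(\psi_\infty)$ is classical \cite{BGR1}. We get $w\ge c(1\wedge\delta)^s$ on $D$, and $w(y)\ge c(1\wedge(|y-z|-1))^s$ for $|y-z|>1$. In particular $v\asymp\delta$ on $D_1$. Since $\overline\Omega\subset\overline D\cup B(z,1)^c$, (U1) gives
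\begin{equation}\label{e:fat}
\int_{B(y,r)}w\ge c\,r^{d+s},\qquad y\in\overline\Omega,\ 0<r\le1.
\end{equation}
For the same reason no point of $\partial E$ is a density point of $E$, so $\partial E$ has measure zero.

Let $E^\circ$ be the interior of $E$, on which $w=0$. Test \eqref{e:eq} against $\Delta^{\alpha/2}f$ for $f\in C_c^\infty(E^\circ)$. This shows that on $E^\circ$ the measure $\mu$ has density $c\int w(y')|y-y'|^{-d-\alpha}dy'$. Put $\delta_E:={\rm dist}(\cdot,\Omega)\le1$. Applying \eqref{e:fat} at the nearest point of $\overline\Omega$, with $r=\delta_E(y)$, we get
\begin{equation}\label{e:mu}
\mu(dy)\ge c\,\delta_E(y)^{-s}\,\1_{E^\circ}(y)\,dy .
\end{equation}

Now fix $x\in D_1$ and move it to the origin. Write $\delta_0:=\delta(0)$, $\nu:=\nabla\log v(0)$, $H:=\{\ell>0\}$ and $\Lambda(dy):=|y|^{-d-2}dy$. The function $w$ is non-negative and $\alpha$-harmonic in $B(0,\delta_0)$. So the gradient estimate of \cite{BKN} gives $|\nu|\le c_1/\delta_0$, with $c_1\ge1$. Let $A_1$ and $A_2$ be the two integrals in Theorem \ref{t:def}. Since $w(0)\le c\delta_0^s$, it suffices to prove
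\begin{equation}\label{e:two}
\int_{\Omega\setminus H}|\ell|\,d\Lambda\le c\,\delta_0^{-s}A_1,\qquad\int_{E^\circ\cap H}\ell\,d\Lambda\le c\,\delta_0^{-s}A_2 .
\end{equation}

We use twice the following consequence of Fubini's theorem. Let $B_y$, $y\in G$, be balls, and let $r(\cdot)$ be a positive function. Suppose that whenever $y'\in B_y$, the radius of $B_y$ is at least $r(y')/c$ and $|y-y'|\le c\,r(y')$. Then for $f\ge0$,
\begin{equation}\label{e:fub}
\int_G\frac1{|B_y|}\int_{B_y}f(y')\,dy'\,dy\le c'\int_{\bigcup B_y}f .
\end{equation}

\noindent{\it Step 2: the first inequality in \eqref{e:two}.} For $y$ with $\ell(y)<0$ let $r_y:=\delta_0|\ell(y)|/(2c_1)$ and $B_y:=B(y,r_y)$. Then $2r_y\le{\rm dist}(y,H)\le|y|$. So for $y'\in B_y$ we have $\ell(y')<0$, $|\ell(y')|\asymp|\ell(y)|$ and $|y'|\asymp|y|$. If $y\in\Omega$ and $r_y\le1$, \eqref{e:fat} gives
$$
\frac{|\ell(y)|}{|y|^{d+2}}\le\frac{c\,\delta_0^{-s}}{|B_y|}\int_{B_y}\frac{|\ell(y')|^{1-s}w(y')}{|y'|^{d+2}}\,dy' .
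$$
By \eqref{e:fub} with $r=\delta_0|\ell|$, these points contribute at most $c\delta_0^{-s}A_1$.

The remaining points lie in $\{\ell<-M\}$, where $M:=2c_1/\delta_0\ge1$. There $|y|>2$, so $w\ge c$. For $\theta\in\{1-s,1\}$, integration over the level planes of $\ell$ gives
$$
\int_{\{\ell<-M\}}|\ell|^\theta d\Lambda=c|\nu|^2\int_M^\infty\frac{t^\theta\,dt}{(1+t)^3}\asymp|\nu|^2M^{\theta-2}.
$$
Hence $\int_{\{\ell<-M\}}|\ell|\,d\Lambda\le cM^sA_1$, as required.

\smallskip\noindent{\it Step 3: the second inequality in \eqref{e:two}.} On $H$ we have $\delta_H=\ell/|\nu|$, which is infinite if $\nu=0$. For $y\in E\cap H$ we have $|y|\ge\delta_0$ and $|y|\ge\delta_E(y)$. Therefore
$$
|y|^2\wedge\frac{\ell(y)}{|\nu|^2}\ge c\,\delta_0\big(\delta_E(y)\wedge\delta_H(y)\big).
$$
Put $G_0:=\{y\in E^\circ\cap H:\delta_E(y)\le5\delta_H(y)\}$. By \eqref{e:mu}, $\int_{G_0}\ell\,d\Lambda\le c\delta_0^{-s}A_2$.

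If $y\in(E^\circ\cap H)\setminus G_0$, then $\nu\ne0$. With $h:=\delta_E(y)$, let $B_y:=B(y+h\nu/(2|\nu|),\,h/8)$. For $y'\in B_y$,
$$
\frac{3h}8\le\delta_E(y')\le\frac{13h}8,\qquad\delta_H(y')\ge\delta_H(y)+\frac{3h}8,\qquad|y'|\le2|y| .
$$
So $B_y\subset G_0$ and $\ell(y)|y|^{-d-2}\le c\,\ell(y')|y'|^{-d-2}$. By \eqref{e:fub} with $r=\delta_E$, these points contribute at most $c\int_{G_0}\ell\,d\Lambda$. \qed

\begin{thm}\label{t:nec}
If ${\rm HK}(0)$ and ${\rm SP}(\psi_\infty)$ hold, then $D$ is a uniform domain satisfying {\rm (S)} and {\rm (B)}.
\end{thm}

\pf By Lemma \ref{l:unif}, $D$ is uniform. Fix $z\in\partial D$ and a scale $r<R$, normalized so that $r=1$. Keep the notation of Lemma \ref{l:key}, and put $V_s:=-\Delta v/v$. By \eqref{e:quad} and \eqref{e:key},
\begin{equation}\label{e:dom}
V+|\nabla\log v-\nabla\log\rho|^2\le c_1V_s\qquad\hbox{on }D_1 .
\end{equation}

We first prove (S). Let $G_D$ be the Brownian Green function of $D$. By Theorem \ref{t:super}, $v$ is positive and superharmonic in $D$, so
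$$
v(x)\ge\int_DG_D(x,y)V_s(y)v(y)\,dy.
$$
Let $x,y\in D_1$ with $|x-z|\le|y-z|$. Integrating \eqref{e:HK} over $|y-z|^2\le t\le2|y-z|^2$ gives $G_D(x,y)\ge c\,\delta(x)\delta(y)|y-z|^{-d}$. Recall that $v\asymp\delta$ on $D_1$. Dividing by $\delta(x)$ and letting $x\to z$, we get
$$
\int_{D_1}\frac{\delta(y)^2V_s(y)}{|y-z|^d}\,dy\le c .
$$
By \eqref{e:Vbeta} and \eqref{e:dom}, $\beta^2\le c\,\delta^2V_s+c\,\delta$ on $D_1$. So the part of the integral in (S) over $B(z,r/2)$ is bounded, uniformly in $z$ and $r<R$. If $R<\infty$, the part over $\{R/2\le|y-z|\le R\}$ is bounded because $\beta^2\le2d$. This proves (S).

We now prove (B). For $\theta\in(0,1]$ let $f:=v^{1+\theta}\rho^{-\theta}$. A direct computation and \eqref{e:dom} give, on $D_1$,
$$
\frac{\Delta f}f=-(1+\theta)V_s+\theta V+\theta(1+\theta)|\nabla\log v-\nabla\log\rho|^2\le(2\theta c_1-1)V_s .
$$
Fix $\theta\le1/(2c_1)$. Then $f$ and $\rho$ are both positive and superharmonic on $D_1$. On $D_1\cap\{\delta\ge\eps\}$ we have $\eps^2/4\le\rho\le1$ and $v\ge c\eps$. By Lemma \ref{l:hopf}, $\rho\ge c\delta$ and $f\ge c\delta$ on $D\cap B(z,1/8)$. Since $v\le c\delta$, the second inequality means that $\rho\le c\delta$. Thus $\rho\asymp\delta$ on $D\cap B(z,1/8)$.

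Apply Lemma \ref{l:bal} with $z'=z$ at the points $z_u$ of (U1), $u\le1/8$. It shows that $\int_u^1(\sigma(z,t)-\frac12)\,dt/t$ is bounded uniformly in $u\in(0,1)$. Since $z$ and the scale were arbitrary, (B) holds. \qed

We can now prove the two characterizations.

\bigskip\noindent{\bf Proof of Theorem \ref{t:main}.} (c)$\Rightarrow$(a) follows from Theorems \ref{t:surv} and \ref{t:hk}.

\smallskip
(b)$\Rightarrow$(c). By Lemma \ref{l:unif}, (U1) holds. Let $t=r^\alpha<R^\alpha$. Integrate the upper bound in ${\rm HK}(\infty)$ over $D$ and the lower bound over $B(x_r,\kappa r/2)$. This gives $\P_x(\tau^\infty_D>t)\asymp\Psi_\infty(t,x)$. Integrating against the law of $\e_{r^{-\alpha}}$, and using monotonicity for times beyond $r^\alpha$, we obtain ${\rm SP}(\psi_\infty)$. Now apply Theorem \ref{t:nec}.

\smallskip
(a)$\Rightarrow$(b). As $a\to0$, $W+aY\to W$. The process $(X^a_{t/a^\alpha})$ has the law of $a^{-s}W+Y$, which tends to $Y$ as $a\to\infty$. In either case write $Z^n\to Z$, with exit times $\tau^n$ and $\tau$ from $D$. The convergence is locally uniform in time, almost surely. After the time change, the bounds and the time ranges in \eqref{e:HK} converge to those for $Z$.

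Let $0\le f\in C_c(D)$ and let $t$ be in the time range for $Z$. By quasi-left continuity, $\inf_{u\le t}\delta(Z_u)>0$ almost surely on $\{\tau>t\}$. Hence
$$
\E_x[f(Z_t);\,\tau>t]\le\liminf_n\E_x[f(Z^n_t);\,\tau^n>t].
$$
For the converse, let $u\in(0,t)$ and $\eps\le1$. The upper bound in \eqref{e:HK} gives $\P_y(\tau^n>u)\le c\,\eps^s/\sqrt u$ when $\delta(y)\le\eps$. By the strong Markov property,
$$
\E_x[f(Z^n_t);\,\tau^n>t]\le\E_x\big[f(Z^n_t);\ \delta(Z^n)>\eps\hbox{ on }[0,t-u]\big]+c\|f\|_\infty\eps^s/\sqrt u .
$$
Let $n\to\infty$, then $\eps\to0$, then $u\to0$. The upper limit of the left side is at most $\E_x[f(Z_t);\,\tau\ge t]$. This equals $\E_x[f(Z_t);\,\tau>t]$, because $f(Z_\tau)=0$. So the killed kernels converge vaguely, and \eqref{e:HK} passes to the limit. \qed

\noindent{\bf Proof of Theorem \ref{t:all}.} By \eqref{e:ksigma}, (A) implies (B). So sufficiency is contained in Theorem \ref{t:surv}.

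Conversely, assume ${\rm SP}(\psi)$ uniformly in $\psi$. Theorem \ref{t:hk} gives ${\rm HK}(0)$, and Theorem \ref{t:nec} gives (S) and (B). Hence \eqref{e:SI} holds. Together with Lemma \ref{l:clock} and ${\rm SP}(\psi)$, it shows that the integral in \eqref{e:I2} is bounded uniformly in $\psi$, for $N=1/\kappa$.

Fix $z\in\partial D$ and $m>R^{-2}$. In \eqref{e:exp} take $\eta=1$ on $(0,m)$, which ensures $\psi(0)=0$. For $r\ge m$ let $\eta(r)$ be the indicator of $\{k(m+r,z)>1/2\}$, and then of $\{k(m+r,z)<1/2\}$. With $x=z_u$ from (U1) and $u$ small, we obtain
$$
\int_m^{\delta(z_u)^{-2}}\Big|k(\lambda,z)-\frac12\Big|\frac{d\lambda}\lambda\le c.
$$
Letting $u\to0$ and $m\downarrow R^{-2}$ proves (A). \qed

\section{Examples}\label{s:ex}

The following criterion is convenient for checking our conditions.

\begin{prop}\label{p:flat}
Let $D$ be a uniform domain. Suppose that for every $z\in\partial D$ and every integer $j$ with $2^j<R$ there is a half-space $H_{z,j}$, with $z$ on its boundary, such that $(D\triangle H_{z,j})\cap B(z,2^j)$ lies within distance $\eps_j2^j$ of $\partial H_{z,j}$. If $\sum\eps_j^2<\infty$, then {\rm (S)} holds. If $\sum\eps_j<\infty$, then {\rm (A)} holds as well.
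\end{prop}

\pf Put $\eps_j:=1$ for $2^j\ge R$. Let $2^{j-2}\le\delta(x)<2^{j-1}$, and let $z\in\partial D$ be nearest to $x$. The unit normals of $H_{z,i}$ and $H_{z,i+1}$ differ by at most $c(\eps_i+\eps_{i+1})$. If $\eps_j\le1/8$, then $B(x,\delta(x)/2)\subset H_{z,j}$, and we choose $\ell$ in \eqref{e:Q} with $\{\ell>0\}=H_{z,j}$. Summing over dyadic annuli gives
$$
\beta(x)^2\le c\sum_{i\ge0}2^{-i}(\eps_j+\dots+\eps_{j+i})^2\le c\sum_{i\ge0}2^{-i/2}\eps_{j+i}^2 .
$$
This is trivially true if $\eps_j>1/8$. The right side is summable over the $j$ with $2^{j-2}\le R$.

By (U1), $\partial D$ is porous, so $|D\cap B(z',r)\cap\{\delta<t\}|\le c(t/r)^{c_1}r^d$ for $z'\in\partial D$ and $t\le r$. Hence the integral of $|y-z'|^{-d}$ over $\{2^{j-2}\le\delta<2^{j-1}\}$ is bounded uniformly in $j$ and $z'$. This proves (S).

Finally, $|\sigma(z,t)-1/2|\le c\,\eps_j$ for $2^{j-1}\le t<2^j$. So (A) follows from the formula for $k$ at the end of the proof of Lemma \ref{l:I}. \qed

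\begin{example}\rm
Bounded $C^{1,\rm Dini}$ domains satisfy $\sum\eps_j<\infty$. So do the domains of Theorem \ref{t:CKS}, with $\eps_j=c2^{-|j|}$. The latter are uniform: (U1) and (U2) come from the half-space at large scales, and from the $C^{1,1}$ and path conditions at bounded scales. Theorems \ref{t:main} and \ref{t:all} therefore apply to both classes.
\end{example}

\begin{example}\rm
Let $d=2$, $g(t):=(1+t^2)^{1/8}$ and
$$
D:=\{re^{i\vartheta}:\ r>0,\ 0<\vartheta-g(\log r)<\pi\}.
$$
This domain winds infinitely often around $0$ and around $\infty$. It is the image of a half-plane under a bi-Lipschitz map of the plane, so it is uniform. Since $|g'(t)|+|g''(t)|\le c(1+|t|)^{-3/4}$, we may take $\eps_j=c(1+|j|)^{-3/4}$, and (S) holds.

Every circle around $0$ lies half in $D$, so $k(\lambda,0)=1/2$. Hence $|k(\lambda,z)-1/2|\le c|z|\sqrt\lambda$. Near a boundary point $z\ne0$ the curvature is at most $c/|z|$, so also $|k(\lambda,z)-1/2|\le c/(|z|\sqrt\lambda)$. Thus (A) holds. Consequently \eqref{e:HK} holds in $D$ for all $t>0$, all $a$ and all $\alpha$.
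\end{example}

\begin{example}\label{x:log}\rm
Let $d=2$ and $0<\eps<1$. The map $f(u):=u^{1+i\eps}$ sends the upper half-plane conformally onto the uniform domain
$$
D:=\{re^{i\vartheta}:\ r>0,\ 0<\vartheta-\eps\log r<(1+\eps^2)\pi\}.
$$
Since $|f'|\asymp1$, Koebe's theorem shows that the positive harmonic function $h:={\rm Im}\,f^{-1}$ is comparable to $\delta$. In an unbounded uniform domain, $p^0_D$ satisfies two-sided Gaussian estimates with boundary factor $h(x)/h(x_{\sqrt t})$; see \cite[Chapter 5]{GS}. So ${\rm HK}(0)$ holds.

However, $\sigma(0,t)\equiv(1+\eps^2)/2$, so (B) fails. By Theorem \ref{t:main}, the half-space estimate fails in $D$ for every stable process with $\alpha<2$, although it holds for Brownian motion.
\end{example}

\small
\begin{thebibliography}{99}

\bibitem{A} J. Azzam: Harmonic measure and the analyst's traveling salesman theorem. arXiv:1905.09057.

\bibitem{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro: A new characterization of chord-arc domains. {\it J. Eur. Math. Soc.} {\bf 19} (2017), 967--981.

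\bibitem{Ba} G. Baxter: An analytic problem whose solution follows from a simple algebraic identity. {\it Pacific J. Math.} {\bf 10} (1960), 731--742.

\bibitem{BIK} P. Biler, C. Imbert and G. Karch: The nonlocal porous medium equation: Barenblatt profiles and other weak solutions. {\it Arch. Ration. Mech. Anal.} {\bf 215} (2015), 497--529.

\bibitem{BJ} C. J. Bishop and P. W. Jones: Harmonic measure, $L^2$ estimates and the Schwarzian derivative. {\it J. Anal. Math.} {\bf 62} (1994), 77--113.

\bibitem{BGR1} K. Bogdan, T. Grzywny and M. Ryznar: Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. {\it Ann. Probab.} {\bf 38} (2010), 1901--1923.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar: Dirichlet heat kernel for unimodal L\'evy processes. {\it Stoch. Proc. Appl.} {\bf 124} (2014), 3612--3650.

\bibitem{BKN} K. Bogdan, T. Kulczycki and A. Nowak: Gradient estimates for harmonic and $q$-harmonic functions of symmetric stable processes. {\it Illinois J. Math.} {\bf 46} (2002), 541--556.

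\bibitem{CV} L. Caffarelli and J. L. V\'azquez: Asymptotic behaviour of a porous medium equation with fractional diffusion. {\it Discrete Contin. Dyn. Syst.} {\bf 29} (2011), 1393--1404.

\bibitem{CK} Z.-Q. Chen and P. Kim: Global Dirichlet heat kernel estimates for symmetric L\'evy processes in half-space. {\it Acta Appl. Math.} {\bf 146} (2016), 113--143.

\bibitem{CKS1} Z.-Q. Chen, P. Kim and R. Song: Heat kernel estimates for the Dirichlet fractional Laplacian. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 1307--1329.

\bibitem{CKS2} Z.-Q. Chen, P. Kim and R. Song: Heat kernel estimates for $\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets. {\it J. London Math. Soc.} {\bf 84} (2011), 58--80.

\bibitem{CKS3} Z.-Q. Chen, P. Kim and R. Song: Global heat kernel estimates for $\Delta+\Delta^{\alpha/2}$ in half-space-like domains. arXiv:1102.1454.

\bibitem{CKS4} Z.-Q. Chen, P. Kim and R. Song: Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes. {\it Proc. London Math. Soc.} {\bf 109} (2014), 90--120.

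\bibitem{CKu} Z.-Q. Chen and T. Kumagai: A priori H\"older estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps. {\it Rev. Mat. Iberoam.} {\bf 26} (2010), 551--589.

\bibitem{CT} Z.-Q. Chen and J. Tokle: Global heat kernel estimates for fractional Laplacians in unbounded open sets. {\it Probab. Theory Relat. Fields} {\bf 149} (2011), 373--395.

\bibitem{CFR} R. Colombo, X. Fern\'andez-Real and X. Ros-Oton: The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability. arXiv:2607.14909.

\bibitem{Da} E. B. Davies: {\it Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube and H. Prasad: Superharmonicity of the fractional ground state. arXiv:2608.11686.

\bibitem{DD} I. Drelichman and R. G. Dur\'an: Improved Poincar\'e inequalities with weights. {\it J. Math. Anal. Appl.} {\bf 347} (2008), 286--293.

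\bibitem{GM} J. B. Garnett and D. E. Marshall: {\it Harmonic Measure}. Cambridge University Press, 2005.

\bibitem{GO} F. W. Gehring and B. G. Osgood: Uniform domains and the quasi-hyperbolic metric. {\it J. Anal. Math.} {\bf 36} (1979), 50--74.

\bibitem{Gr} F. Grube: Boundary regularity and Hopf lemma for nondegenerate stable operators. Preprint, 2024.

\bibitem{GR} F. Grube and X. Ros-Oton: Boundary regularity for general elliptic operators of order $2s$. arXiv:2605.18711.

\bibitem{GP} B. Gustafsson and M. Putinar: The exponential transform: a renormalized Riesz potential at critical exponent. {\it Indiana Univ. Math. J.} {\bf 52} (2003), 527--568.

\bibitem{GS} P. Gyrya and L. Saloff-Coste: Neumann and Dirichlet heat kernels in inner uniform domains. {\it Ast\'erisque} {\bf 336} (2011).

\bibitem{J} P. W. Jones: Rectifiable sets and the traveling salesman problem. {\it Invent. Math.} {\bf 102} (1990), 1--15.

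\bibitem{KK} K.-Y. Kim and P. Kim: Two-sided estimates for the transition densities of symmetric Markov processes dominated by stable-like processes in $C^{1,\eta}$ open sets. {\it Stoch. Proc. Appl.} {\bf 124} (2014), 3055--3083.

\bibitem{KM} P. Kim and A. Mimica: Estimates of Dirichlet heat kernels for subordinate Brownian motions. {\it Electron. J. Probab.} {\bf 23} (2018).

\bibitem{Sa} K. Sato: {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek: {\it Bernstein Functions: Theory and Applications}. Second edition, de Gruyter, 2012.

\bibitem{SV} R. Song and Z. Vondra\v{c}ek: Parabolic Harnack inequality for the mixture of Brownian motion and stable process. {\it Tohoku Math. J.} {\bf 59} (2007), 1--19.

\bibitem{Sp} F. Spitzer: A combinatorial lemma and its application to probability theory. {\it Trans. Amer. Math. Soc.} {\bf 82} (1956), 323--339.

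\bibitem{T} V. Tkachev: Subharmonicity of higher dimensional exponential transforms. In {\it Quadrature Domains and Their Applications}, Birkh\"auser, 2005.

\bibitem{U} {\it Unimodal L\'evy processes: heat kernels, potential kernels, exit times, and survival probabilities}. Preprint, arXiv:2612.46163.

\bibitem{V} N. Th. Varopoulos: Gaussian estimates in Lipschitz domains. {\it Canad. J. Math.} {\bf 55} (2003), 401--431.

\bibitem{Z} Q. S. Zhang: The boundary behavior of heat kernels of Dirichlet Laplacians. {\it J. Differential Equations} {\bf 182} (2002), 416--430.

\end{thebibliography}
\end{document}
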